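\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ka{\kappa}
\def\om{\omega}
\def\si{\sigma}
\def\la{\langle}
\def\ra{\rangle}
\def\su{\subseteq}
\def\sm{\setminus}
\def\st{\;:\;}
\def\res{\upharpoonright}
\def\forces{\Vdash}
\def\bsi(#1){{\bf \Sigma}^0_{#1}}
\def\bpi(#1){{\bf \Pi}^0_{#1}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\bigskip}
\def\heading#1{\begin{center}#1\end{center}}
\def\mm{{\mathcal M}}
\def\nn{{\mathcal N}}
\def\ii{{\mathcal I}}
\def\tree{{\mathcal T}}
\def\pow{{\mathcal P}}
\def\poset{{\mathbb P}}
\def\hod{{\rm HOD}}
\def\val{{\rm Val}}
\def\ran{{\rm ran}}
\def\dom{{\rm dom}}
\def\adr{{\rm AD}_{\mathbb R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{center}
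{\large Long Borel Hierarchies and Projective Determinacy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center} Abstract \end{center}
\begin{quote}
Let $\Theta$ be the least nonzero ordinal onto which the reals cannot be mapped.
We prove in ZF that if every uncountable cardinal $\leq\Theta$ is singular, then
all projective sets are determined. So projective determinacy holds if the Borel
hierarchy is longer than $\Theta$, and also if the reals are a countable union
of countable sets and $\om_2$ is singular. Both hypotheses are shown to be
consistent relative to $\adr$. A Borel hierarchy of length exactly $\Theta$
needs no large cardinals.
\end{quote}

\heading{Introduction}

We work in ZF. Reals are elements of $2^\om$ and cardinals are alephs. The Borel
classes are defined without codes: $\bsi(0)=\bpi(0)$ consists of the clopen
sets, $\bsi(\al)$ of the countable unions of sets from $\bpi(<\al)$, and
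$\bpi(\al)$ of their complements. As in Miller \cite{miller}, the length of the
Borel hierarchy is the least $\al$ for which $\bsi(<\al)$ contains every Borel
set.

Answering a question of Komj\'ath, Miller showed that the length can be $\om_2$,
with no large cardinal assumption. To go further he used the model of Gitik
\cite{gitik}, built from strongly compact cardinals, in which all uncountable
cardinals are singular. Some failure of this kind is needed. If $\rho$ is
regular and uncountable, then $\bsi(<\rho)$ is closed under countable unions,
because no choice is involved in taking the least level of each set in a
sequence. So the length is at most $\rho$. The price of a long hierarchy is
therefore the price of an initial run of singular cardinals.

Schindler 1999 \cite{schindler} obtained an inner model with one Woodin cardinal
from two successive singular cardinals. (His auxiliary large cardinal is made
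unnecessary by Jensen and Steel \cite{js}.) Busche and Schindler 2009 \cite{bs}
reached the consistency of AD from the assumption that \emph{all} uncountable
cardinals are singular. In the other direction, Apter 1996 \cite{apter} started
with AD and made all uncountable cardinals below $\Theta$ singular, with
$\Theta$ regular. Goldberg and Sargsyan \cite{gs} have reduced the hypothesis of
Gitik's theorem to a Woodin limit of Woodin cardinals. We know of no earlier
lower bound beyond one Woodin cardinal which uses only the singularity of
cardinals $\leq\Theta$. Our main result gives $n$ Woodin cardinals for every
$n$, and it gives projective determinacy (PD) in the universe itself.

\begin{theorem}\label{main}
(ZF) Suppose that there is no regular uncountable cardinal $\leq\Theta$. Then
$M_n^\#(A)$ exists for every $n<\om$ and every bounded $A\su\Theta$, and PD
holds.
\end{theorem}

\begin{cor}\label{cor}
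(ZF) Each of the following implies PD.
\begin{enumerate}
\item The length of the Borel hierarchy is greater than $\Theta$.
\item $\om_1$ and $\om_2$ are singular and $2^\om$ cannot be mapped onto
$\om_2$.
\item $2^\om$ is a countable union of countable sets and $\om_2$ is singular.
\end{enumerate}
\end{cor}

Item (1) follows from the bound on the length given above. In (2) we have
$\Theta=\om_2$. If $2^\om$ is a countable union of countable sets, then so is
every ordinal below $\Theta$. Hence $\om_1$ is singular, and $\Theta=\om_2$
because $\om_2$ is never such a union (Specker \cite{specker}). So (3) implies
(2).

Theorem \ref{main} is proved by the first $\om$ steps of Woodin's core model
induction, see \cite{pfa,gss}. The obstacle is the following. At step $n$ the
core model $K$ is available only in models closed under $M_n^\#$, and we can
produce these only below $\Theta$. A set which collapses $(\om_1^+)^K$ need not
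be generic over any of them, so adding it might change $K$, and then weak
covering gives no contradiction. We build models of size less than $\Theta$ over
which every \emph{real} is generic, and show that this is enough to keep $K$
from changing.

The next two theorems show that the hypotheses can be met, and that $\Theta$ is
the exact threshold in Corollary \ref{cor}(1).

\begin{theorem}\label{borel}
Let $V$ be a countable transitive model of ZF in which $\lambda\geq\om_2$ is a
cardinal and every limit ordinal below $\lambda$ has cofinality $\om$. Then $V$
has a symmetric extension with the same cardinals, cofinalities and $\Theta$, in
which the Borel hierarchy has length $\lambda$ if $\lambda$ is regular, and
length greater than $\lambda$ if $\lambda$ is singular.
\end{theorem}

Over the Feferman-Levy model (see Jech \cite{jech}), where $\Theta=\om_2$ is
regular, this gives a hierarchy of length exactly $\Theta$ from the consistency
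of ZF. Over Apter's model it gives one longer than $\om_2$ from the consistency
of AD.

\begin{theorem}\label{upper}
If ${\rm ZF}+\adr$ is consistent, then each of the three hypotheses of Corollary
\ref{cor} is consistent with ZF.
\end{theorem}

So the strength of these hypotheses lies between PD and $\adr$. We have not
determined it exactly. Nor have we been able to derive PD from the singularity
of $\om_1$ and $\om_2$ alone.

\heading{What we use about mice}

In this section and the next we assume the hypothesis of Theorem \ref{main}.
Thus every limit ordinal $\leq\Theta$ has cofinality $\om$. We often use the
following consequence.
\begin{enumerate}
\item[$(*)$] Let $\om\leq\nu<\Theta$. If there is a sequence of maps from $\nu$
onto $\al$, indexed by cofinally many $\al<\ga$, then $\ga<|\nu|^+$.
\end{enumerate}
Otherwise $\ga=|\nu|^+\leq\Theta$, and $\om$ many of the maps combine to map
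$\om\times\nu$ onto $|\nu|^+$. In particular $\om_1$ and $\Theta$ are limit
cardinals in every inner model of ZFC. For a set of ordinals $z$, let $\hod_z$
be the inner model of sets hereditarily definable from $z$ and ordinals. It
satisfies ZFC.

Our reference for fine structure and iteration trees is Steel \cite{outline}.
For $A\su\nu$, with $\nu$ infinite, an $A$-premouse is built over the pair
$(\nu,A)$ and all its critical points are above $\nu$. It \emph{projects} if its
final projectum is at most $\nu$. A \emph{hull} of $N$ is a premouse which
embeds elementarily into $N$. A \emph{mouse} is a premouse whose countable hulls
are $\om_1$-iterable. Unless we say otherwise, these notions refer to $V$. We
write $o(N)$ for the height of $N$.

Two countable mice over the same set can be compared in the model constructed
from them and their strategies, since $\om_1^V$ is a limit cardinal there. It
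follows as usual that the sound projecting $A$-mice are linearly ordered by the
initial segment relation $\unlhd$, and that the countable ones have unique
strategies. So if $A\in\hod_z$, then these mice and the restrictions of these
strategies to $\hod_z$ belong to $\hod_z$. The mouse $M_n^\#(A)$ is the least
sound projecting $A$-mouse which is not $n$-small. Thus $M_0^\#(A)$ is $A^\#$.
We will prove by induction on $n$:
$$(S_n)\qquad M_n^\#(A)\mbox{ exists for every bounded }A\su\Theta.$$

Assume $(S_n)$ and define:
\begin{enumerate}
\item An \emph{$n$-universe} is a transitive model of ZFC, of cardinality less
than $\Theta$, which contains $M_n^\#(a)$ for each of its sets of ordinals $a$.
\item The \emph{guided strategy} chooses, for a tree $\tree$ of limit length,
the unique cofinal well-founded branch whose $Q$-structure exists and is an
initial segment of $M_n^\#(M(\tree))$, if there is such a branch.
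\item A premouse $N$ is \emph{$n$-good} if its proper initial segments are
$(n+1)$-small and the guided strategy is an $\om_1$-iteration strategy for every
countable hull of $N$.
\end{enumerate}

We quote three standard facts about $M_n^\#$, see \cite{pwim,pfa,msw}.

\begin{enumerate}
\item[(M1)] Let $A\su\nu<\Theta$. Applying $M_n^\#$ repeatedly, with unions at
limits, produces the minimal $A$-mouse $L^n[A]$ of height $\Theta$ closed under
$M_n^\#$. It satisfies GCH from $\nu$ on. If a level $P$ is closed under
$M_n^\#$, then all later extenders have critical point above $o(P)$, and every
elementary substructure of $P$ collapses to a level of $L^n[\bar A]$, where
$\bar A$ is the collapse of $A$. This includes $P=L^n[A]$.

\item[(M2)] A countable sound projecting mouse whose proper initial segments are
$(n+1)$-small is $n$-good.

\item[(M3)] In an $n$-universe $R$ the mice $M_n^\#(a)$ are fully iterable, and
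so is every premouse which is $n$-good in the sense of $R$. A set generic
extension of $R$ is again an $n$-universe, and a premouse which is $n$-good in
$R$ remains so in the extension.
\end{enumerate}

We also quote the core model theorem of Jensen and Steel \cite{js}, in the form
relativized to $M_n^\#$ which is used in the core model induction
\cite{cmi,msw}. Let $R$ be an $n$-universe, let $x\in R$ be a subset of an
ordinal countable in $R$, and suppose that $R$ satisfies ``$M_{n+1}^\#(x)$ does
not exist''. Then the core model over $x$ exists in $R$ and is $(n+1)$-small.
We call it $K^R$.

\begin{enumerate}
\item[(K1)] In every set generic extension $R[G]$ the core model exists and
equals $K^R$.
\item[(K2)] If $\ka$ is a singular cardinal of $R$, then
$(\ka^+)^{K^R}=(\ka^+)^R$.
\item[(K3)] The part of $K^R$ below $\om_1^R$ is definable from $x$ over
$J_{\om_1}({\mathbb R})^R$, by a formula which does not depend on $R$.
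\item[(K4)] Let $\ka\geq\om_2^R$ be a cardinal of $R$. Let $N\in R$ be a sound
$(n+1)$-small $x$-premouse which agrees with $K^R$ below $\ka$ and has final
projectum $\ka$. Then $N$ is a level of $K^R$ iff $N$ is $n$-good in $R$.
\end{enumerate}

Item (K2) is weak covering, see Mitchell and Schimmerling \cite{ms}. The
nontrivial direction of (K4) is Schindler's lemma on collapsing mice from
Gitik, Schindler, and Shelah \cite[\S 3]{gss}. Note that (K1)--(K4) are applied
only inside models of ZFC.

\heading{Proof of Theorem \ref{main}.}

The first lemma moves mice from countable sets to larger sets. It is a form of
the lift-up argument from Jensen's covering lemma, as used in \cite{pfa}. We
have no control over the continuum of $\hod_z$, so we cannot use countably
closed hulls. As in \cite{ms}, a chain of hulls takes their place.

Suppose $A\su\nu$ and $M$ is a passive $A$-premouse whose projecting proper
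initial segments are cofinal in it. A \emph{collapsing mouse} for $M$ is a sound
projecting $A$-mouse $N\unrhd M$ with $\pow(\nu)\cap N\su M$. There is at most
one: of two such mice the longer would contain the new subset of $\nu$ defined
over the shorter.

\begin{lemma}\label{lift}
Let $H=\hod_z$, let $M\in H$ be as above, and suppose $o(M)$ has cofinality
$\om$ in $H$. Let $w\in H$ and let $\eta$ be a large regular cardinal of $H$.
Then in $H$ there is an elementary $\pi:\bar H\to (H_\eta)^H$, with $M$ and $w$
in its range, such that $\bar H$ is transitive and is countable in $V$, and the
following holds. If $N$ is a collapsing mouse for $\bar M=\pi^{-1}(M)$, then
\begin{enumerate}
\item $N\in\bar H$, and
\item every hull of $\pi(N)$ which is countable in $H$ is a mouse.
\end{enumerate}
\end{lemma}
\proof
Let $I$ be the set of mice which are hereditarily countable in $H$. Then
$I\in H$. Work in $H$, so that $\om_1$ now means $\om_1^H$. Take a continuous
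chain $\la X_\al:\al<\om_1\ra$ of countable elementary submodels of $H_\eta$
with $X_\al\in X_{\al+1}$ and $M,w,I\in X_0$. Note that $X_0$ is cofinal in
$o(M)$. Let $\pi_\al$ invert the transitive collapse of $X_\al$, and let
$\pi:\bar H\to H_\eta$ invert the collapse of $\bigcup_\al X_\al$. Since
$\bar H$ has size $\om_1^H$, it is countable in $V$. Put
$$\bar\nu=\pi^{-1}(\nu),\qquad M_\al=\pi_\al^{-1}(M),\qquad
\si_\al=\pi^{-1}\circ\pi_\al\res M_\al .$$
Each $\si_\al$ maps $M_\al$ cofinally into $\bar M$, and the ranges of these
maps form a continuous chain with union $\bar M$.

Suppose $N$ is a collapsing mouse for $\bar M$. It belongs to $H$. There are
$\al<\om_1$ and a countable $Y\prec N$ with $Y\cap\bar M=\ran(\si_\al)$. Let
$\si:N_\al\to N$ invert the collapse of $Y$. Then $\si$ extends $\si_\al$ and
$N_\al$ is the collapsing mouse for $M_\al$. Being definable from $M_\al$ and
$I$, it belongs to $X_{\al+1}$.

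Let $k$ satisfy $\rho_{k+1}(N)\leq\bar\nu<\rho_k(N)$. Let $E$ be the extender of
length $\bar\nu$ derived from $\si_\al$, and let $N'={\rm Ult}_k(N_\al,E)$. The
factor map $\tau:N'\to N$ is a weak $k$-embedding which is the identity on
$\bar\nu+1$. So $N'$ is well-founded and iterable, and
$\pow(\bar\nu)\cap N'\su\bar M$. The ultrapower is generated by $\bar\nu$ and
the image of the standard parameter, and solidity witnesses are preserved. Hence
$N'$ is sound and projects. The range of $\tau$ includes
$\bar\nu\cup\ran(\si_\al)$, and so includes $\bar M$, because $\si_\al$ is
cofinal and every level of $\bar M$ is an image of $\bar\nu$ in $\bar M$. Thus
$\bar M\unlhd N'$. So $N'$ is a collapsing mouse for $\bar M$, and $N'=N$.

Both $N_\al$ and $\pi_\al\res M_\al$ are in $X_{\al+1}$, and their preimages
under $\pi$ are $N_\al$ and $\si_\al$. So $\bar H$ can form the ultrapower, and
this proves (1).

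If (2) fails, then by elementarity there are a countable $P\notin I$ and an
elementary $e:P\to\pi(N)$ in the range of $\pi$. Then $\pi^{-1}(e)$ embeds $P$
into the mouse $N$, a contradiction.
\qed

\begin{lemma}\label{universe}
Assume $(S_n)$. For every $A\su\nu<\Theta$ some level of $L^n[A]$ is an
$n$-universe.
\end{lemma}

We call the least such level $U(A)$. By (M1) and the L\"owenheim-Skolem theorem,
its height is below $(\nu^+)^{L^n[A]}$.

\medskip
\proof
First suppose $\nu<\om_1$. Put $\ka=\om_1$, $\ga=(\ka^+)^{L^n[A]}$, and
$M=L^n[A]|\ga$. By $(*)$ we have $\ga<\om_2$. By (M1) we may regard $M$ as a
premouse over a subset of $\ka$ coding $L^n[A]|\ka$. Choose $z$ so that $\hod_z$
contains $A$, a map of $\om$ onto $\nu$, and an $\om$-sequence cofinal in $\ga$.
Apply Lemma \ref{lift} with $w=L^n[A]$. Then $\pi$ fixes $A$, so by (M1)
$\bar M$ is a level of $L^n[A]$. Let $\bar\ka=\pi^{-1}(\ka)$.

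No level of $L^n[A]$ extending $\bar M$ has projectum $\leq\bar\ka$. For the
first such level $N$ would be a collapsing mouse for $\bar M$, and so would
belong to $\bar H$. The premouse $\pi(N)$ has size $\ka$, so its height is less
than $\Theta$. By (M1), the level of $L^n[A]$ of that height is sent by
$\pi^{-1}$ to a level of $L^n[A]$, which must be $N$. So $\pi(N)$ is a level of
$L^n[A]$ which extends $M$ and has projectum $\leq\ka$. This contradicts the
definition of $\ga$.

Therefore $\bar M$ contains every subset of $\bar\ka$ in $L^n[A]$. As $\bar\ka$
is countable, $\pi$ has a critical point $\mu$, and $\nu<\mu\leq\bar\ka$. It is
regular in $\bar M$, hence in $L^n[A]$. If $\mu=(\xi^+)^{\bar M}$, then $\mu$
and $\pi(\mu)$ would both equal $(\xi^+)^{L^n[A]}$. So $\mu$ is inaccessible in
$L^n[A]$, and $L^n[A]|\mu$ is an $n$-universe.

Now let $\nu$ be arbitrary. Put $\ga=(\nu^+)^{L^n[A]}$ and $M=L^n[A]|\ga$. Again
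$\ga<\Theta$ by $(*)$, so we can apply Lemma \ref{lift}, with $w=L^n[A]$, in a
model $\hod_z$ where $\ga$ has cofinality $\om$. The set $\bar A=\pi^{-1}(A)$ is
covered by the first case, and $\bar M$ is a level of $L^n[\bar A]$. If
$U(\bar A)$ is a proper initial segment of $\bar M$, then its image under $\pi$
is as required. If not, then $o(\bar M)<(\bar\nu^+)^{L^n[\bar A]}$, so some
level $N$ of $L^n[\bar A]$ is a collapsing mouse for $\bar M$. As before,
$\pi(N)$ is a projecting level of $L^n[A]$ extending $M$, a contradiction.
\qed

Call an $n$-universe $R$ \emph{absorbing} if every real of $V$ belongs to a set
generic extension $R[G]$ with $G\in V$. The next lemma is a local version of
Vop\v enka's theorem. Here we use that $\Theta$ itself is singular in order to
bound the antichains.

\begin{lemma}\label{absorb}
Assume $(S_n)$. Suppose $\Theta$ has cofinality $\om$ in $H=\hod_z$ and
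$a\in H$ is a bounded subset of $\Theta$. Then there is an absorbing
$n$-universe $R\in H$ with $a\in R$.
\end{lemma}
\proof
There is $\rho<\Theta$ such that no function ordinal definable from $z$ maps a
set of reals onto $\rho$. Otherwise take $\la\theta_k:k<\om\ra\in H$ cofinal in
$\Theta$, and take the least such function onto each $\theta_k$. Together they
map a subset of $\om\times 2^\om$ onto $\Theta$. We may assume that $\rho$ is an
infinite cardinal of $H$ and $a\su\rho$. Put $\mu=(\rho^+)^H<\Theta$.

Consider the propositional formulas built from the atoms ``$\dot y(k)=1$'' by
negation and well-ordered disjunction. Let $\val$ be the class of those which
are true of every real of $V$. Its intersection with any set in $H$ belongs to
$H$.

Working in $H$, build $A\su\mu$ in consecutive blocks of length $\rho$. Write
$A_\al$ for $A\cap(\rho\cdot\al)$, regarded as a subset of $\rho\cdot\al$. The
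first block is $a$. For $0<\al<\mu$ the block
$[\rho\cdot\al,\rho\cdot(\al+1))$ codes the structure
$$(U(A_\al),\ \in,\ \val\cap U(A_\al)),$$
which has size $\rho$ in $H$. Let $R=U(A)$. Then $R\in H$ and $\mu$ is regular
in $R$.

\bigskip\noindent
{\bf Claim.} $(H_\mu)^R=\bigcup_{0<\al<\mu}U(A_\al)$.

\medskip
The right side is included in the left since $R$ decodes the blocks. Given
$b\in(H_\mu)^R$, take in $H$ some $Y\prec R$ of size $\rho$ with $b\in Y$ and
$Y\cap\mu=\rho\cdot\al$ for some $\al$. The collapse of $Y$ fixes $b$. By (M1)
it sends $Y$ to a level of $L^n[A_\al]$, and by elementarity this level is
$U(A_\al)$. This proves the Claim.

\bigskip
It follows that $\val\cap(H_\mu)^R\in R$. So $R$ contains the forcing
${\mathbb B}$ whose conditions are the formulas in $(H_\mu)^R$ true of at least
one real of $V$, ordered by valid implication. For a real $y$, let $G_y$ be the
filter of conditions true of $y$.

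Suppose $D\in R$ is a maximal antichain of ${\mathbb B}$. Its members define
pairwise disjoint nonempty sets of reals. Since $D\in H$, the choice of $\rho$
gives $|D|^H<\rho$, and so $|D|^R<\mu$. Hence the disjunction of $D$ is in
$(H_\mu)^R$. Its negation is not a condition, by the maximality of $D$. So every
real satisfies a member of $D$. Thus each $G_y$ is generic over $R$, and
$y\in R[G_y]$.
\qed

\begin{lemma}\label{correct}
Assume $(S_n)$, let $R$ be an absorbing $n$-universe, and let $N\in R$ be a
premouse. The following are equivalent:
\begin{enumerate}
\item $N$ is $n$-good.
\item Every hull of $N$ which is countable in $R$ is $n$-good.
\item $N$ is $n$-good in $R$.
\end{enumerate}
\end{lemma}
\proof
Clearly (1) implies (2). An $n$-universe has the true $M_n^\#(M(\tree))$ for
each of its trees $\tree$. If $\tree$ is countable in it, then by $\Sigma^1_1$
absoluteness and uniqueness it also has the guided branch, when that exists. So
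(2) implies (3).

Assume (3). Let $P$ be a countable hull of $N$ and let $\tree$ be a countable
putative tree on $P$ played by the guided strategy. Take a generic extension
$R[G]$ containing a real which codes $P$ and $\tree$. The tree of finite
attempts to embed $P$ into $N$ is in $R[G]$ and is ill-founded, so $P$ is a hull
of $N$ in $R[G]$. By (M3), $N$ is $n$-good in $R[G]$. So $\tree$ has a
well-founded last model or a guided branch in $R[G]$, and hence in $V$.
\qed

Now comes the main lemma.

\begin{lemma}\label{step}
Assume $(S_n)$. Then $M_{n+1}^\#(x)$ exists for every bounded $x\su\om_1$.
\end{lemma}
\proof
Suppose it does not exist, and put $\ka=\om_1$. Call an absorbing $n$-universe
\emph{suitable} if it contains $x$, sees that $x$ is a subset of a countable
ordinal, and contains an $\om$-sequence cofinal in $\ka$. By Lemma \ref{absorb}
every bounded subset of $\Theta$ belongs to a suitable universe. If $R$ is
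suitable, then $\ka$ is a singular cardinal of $R$. Also $R$ has no
$M_{n+1}^\#(x)$ of its own, since by (M2) in $R$ and Lemma \ref{correct} this
would be the true one. So $K^R$ exists.

\bigskip\noindent
{\bf Case 1.} There is an injection of $\ka$ into $2^\om$.

\medskip
Take a suitable $R$ containing such an injection and let $\ga=(\ka^+)^R$. In $R$
we have $2^\om\geq\ka$ and $\ka$ has cofinality $\om$, so $2^\om\geq\ga$ by
K\"onig's theorem. Let $\la r_\xi:\xi<\ga\ra\in R$ be a sequence of distinct
reals. Since $\ga<\Theta$, there is in $V$ a sequence $\la\xi_k:k<\om\ra$
cofinal in $\ga$. The sequence $\la r_{\xi_k}:k<\om\ra$ is coded by one real, so
it belongs to a generic extension $R[G]\su V$. In $R[G]$ the ordinal $\ka$ is
still a singular cardinal, while $\ga$ has cofinality $\om$. But (K1) and (K2)
give $\ga=(\ka^+)^{K^R}=(\ka^+)^{R[G]}$, a contradiction.

\bigskip\noindent
{\bf Case 2.} Every well-orderable set of reals is countable.

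\bigskip\noindent
{\bf Claim.} If $R$ and $R'$ are suitable and $R\in R'$, then $K^R$ and $K^{R'}$
agree below $\ka$.

\medskip
Fix an infinite $\mu<\ka$. The set $\pow(\mu)\cap R'$ is well-orderable, so it
is countable in $V$. Hence it is coded in $R'$ by a bounded subset $a$ of $\ka$.
In $V$ the set $a$ is coded by a real, so it lies in a set generic extension of
$R$. By the intermediate model theorem, $R[a]$ is itself a set generic extension
of $R$. Moreover $R[a]\su R'$, because $R$ and $a$ are in $R'$. Therefore
$$\pow(\mu)\cap R[a]=\pow(\mu)\cap R'.$$
Since this set is countable, there is $g\in V$ which is
${\rm Col}(\om,\mu)$-generic over both models. The extensions $R[a][g]$ and
$R'[g]$ have the same reals, and their common $\om_1$ is above $\mu$. By (K3)
their core models agree below $\mu$. By (K1) these core models are $K^R$ and
$K^{R'}$. This proves the Claim.

\bigskip
Fix a suitable $R$. Let $S$ be the set of all $n$-good, sound, $(n+1)$-small
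$x$-premice which agree with $K^R$ below $\ka$ and have final projectum $\ka$.
Each of them is coded by a subset of $\ka$. Suppose $R'$ is suitable and
$R\in R'$. By the Claim, (K4), and Lemma \ref{correct},
\begin{center}
$S\cap R'$ is the set of levels of $K^{R'}$ with final projectum $\ka$.
\end{center}
Any two members of $S$ lie in a common such $R'$, so $S$ is linearly ordered by
$\unlhd$. By soundness each member of $S$ comes with a canonical map from $\ka$
onto its height. So by $(*)$
$$\ga=\sup\{o(N)\st N\in S\}<\om_2.$$
Now take a suitable $R'$ which contains $R$ and a map of $\ka$ onto $\ga$. The
levels of $K^{R'}$ with final projectum $\ka$ are cofinal in $(\ka^+)^{K^{R'}}$
and belong to $S$. Hence
$$(\ka^+)^{K^{R'}}\leq\ga<(\ka^+)^{R'},$$
which contradicts (K2).
\qed

\begin{lemma}\label{all}
$(S_n)$ holds for every $n$.
\end{lemma}
\proof
We give the inductive step first. Assume $(S_n)$, and suppose that
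$M_{n+1}^\#(A)$ does not exist for some $A\su\nu<\Theta$. Let $M$ be the union
of all sound projecting $A$-mice. They are all $(n+1)$-small. There is no
longest one, since the next constructible level above any of them is another. By
$(*)$ we have $o(M)<\Theta$. Choose $z$ so that $A\in H=\hod_z$ and both $o(M)$
and $\Theta$ have cofinality $\om$ in $H$. Take $\pi$ from Lemma \ref{lift}.

For $\bar A=\pi^{-1}(A)$ the mouse $M_{n+1}^\#(\bar A)$ exists by Lemma
\ref{step}. Since $\bar M$ is a union of $(n+1)$-small sound projecting
$\bar A$-mice, it is an initial segment of $M_{n+1}^\#(\bar A)$. The first
projecting level $N\unrhd\bar M$ of that mouse is a collapsing mouse for
$\bar M$. So $N\in\bar H$, and $\pi(N)$ is a sound projecting $A$-premouse
extending $M$ whose proper initial segments are $(n+1)$-small.

By Lemma \ref{absorb} there is an absorbing $n$-universe $R\in H$ containing
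$\pi(N)$. Every hull of $\pi(N)$ which is countable in $R$ is a mouse by Lemma
\ref{lift}, and so is $n$-good by (M2). By Lemma \ref{correct}, $\pi(N)$ is
$n$-good, and in particular it is a mouse. But then it is a proper initial
segment of $M$, a contradiction.

It remains to prove $(S_0)$. Let $\ka=\om_1$ and let $x\su\ka$ be bounded. By
$(*)$ we have $(\ka^+)^{L[x]}<\om_2$. So there is a model $L[z]$ containing $x$
in which $\sup x$ is countable, $\ka$ is a singular cardinal, and
$(\ka^+)^{L[x]}$ is collapsed. By Jensen's covering lemma $x^\#$ exists. For an
arbitrary bounded $A\su\Theta$ without a sharp, repeat the first two paragraphs
with $\bar A^\#$ in place of $M_{n+1}^\#(\bar A)$. Now $\pi(N)$ has no extender
except possibly a top measure. Its countable hulls in $H$ are iterable, so all
its linear iterates are well-founded. Hence it is a mouse, and we reach the same
contradiction.
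\qed

Finally we deduce PD. By Lemma \ref{all}, each $\hod_z$ is a model of ZFC in
which $M_n^\#(x)$ exists and is $(\om_1+1)$-iterable for every $n$ and every
real $x$. Such a model satisfies PD, by work of Martin, Steel, Woodin, and
Neeman. Furthermore, by a theorem of Woodin, the truth in it of a
$\Sigma^1_{n+2}$ statement about $x$ is computed from $M_n^\#(x)$ in a uniform
way. For both results see \cite{neeman,pwim,msw}. The mice $M_n^\#(x)$ are the
same in all these models. So the structures $(\om,\,2^\om\cap\hod_z)$ for second
order arithmetic form a directed system under elementary inclusion. Their union
is $(\om,2^\om)$, which therefore has the same theory. Each instance of PD is a
sentence of this theory. This proves Theorem \ref{main}.
\qed

\heading{Long hierarchies with the same $\Theta$}

We prove Theorem \ref{borel}. The method, including the ideals $\mm_\al$ and the
swapping argument in Lemma \ref{rank}, is Miller's \cite{miller}. We use a
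different group and filter, so that no cofinalities above $\lambda$ matter and
$\Theta$ does not grow.

Work in $V$ and put $\Lambda=\lambda+\lambda$.
\begin{enumerate}
\item $\poset$ consists of the finite partial functions from $\Lambda\times\om$
to $2^{<\om}$, ordered by coordinatewise extension. It adds a Cohen real $x_r$
for each $r\in\Lambda\times\om$.
\item A \emph{column} is a set $\{\xi\}\times\om$. Our group consists of the
permutations of $\Lambda\times\om$ which are the identity outside finitely many
columns.
\item A \emph{support} is a pair $(\ii,E)$, where $\ii$ is a countable partition
of $\Lambda$ into intervals and $E\su\Lambda$ is finite. The subgroup
$H_{\ii,E}$ consists of the permutations which fix $E\times\om$ pointwise and
map $I\times\om$ onto itself for each $I\in\ii$.
\end{enumerate}
Two supports have a common refinement, so these subgroups generate a filter. It
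is normal, because a permutation which moves only the columns in $E'$ commutes
with every member of $H_{\ii,E\cup E'}$. Let $\nn\su V[G]$ be the symmetric
model.

\begin{lemma}\label{theta}
$\nn$ and $V$ have the same cardinals, cofinalities, and $\Theta$.
\end{lemma}
\proof
Suppose a name for a set of ordinals has support $(\ii,E)$. The group
$H_{\ii,E}$ can move any finite set disjoint from $E\times\om$ off any other
finite set. So if $p$ decides whether an ordinal belongs to the set, then
$p\res(E\times\om)$ decides this too. Hence every set of ordinals in $\nn$ lies
in an extension of $V$ by a countable forcing. Such a forcing preserves
cardinals and cofinalities, since each value of a new function is determined by
the argument and one of countably many conditions.

Let $\poset_m$ be the same forcing on the index set $m\times\om$. A one-to-one
sequence $\vec\xi\in\Lambda^m$ transports a condition $q\in\poset_m$ to a
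condition $q(\vec\xi)\in\poset$, and a set $e\su\om\times\poset_m$ to a name
$e(\vec\xi)$ for a real. By the first paragraph every real of $\nn$ has a name
of this form.

Let $p\in G$ force that $\dot f$ maps the reals of $\nn$ into the ordinals. Let
$(\ii,E)$ be a support of $\dot f$ with $\dom(p)\su E\times\om$. It is enough to
consider sequences $\vec\xi$ which begin with the increasing enumeration of $E$.
By the first paragraph, the value of $\dot f(e(\vec\xi))$ is decided by a
condition $q(\vec\xi)\leq p$ in $G$. Suppose $\vec\zeta$ is another such
sequence and that $\zeta_i$ lies in the same piece of $\ii$ as $\xi_i$ for each
$i$. A permutation of finitely many columns, belonging to $H_{\ii,E}$, takes
$\vec\xi$ to $\vec\zeta$. So the value forced depends only on $e$, $q$, and a
finite sequence of pieces of $\ii$. These data are coded by a real of $V$. Thus
the range of $f$ is included in a set which is an image of $2^\om$ in $V$, and
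so it is not $\Theta^V$. This shows $\Theta^\nn\leq\Theta^V$, and the other
inequality is clear.
\qed

For an interval $I\su\Lambda$ put $A_I=\{x_r\st r\in I\times\om\}$. This set is
in $\nn$.

\begin{lemma}\label{isborel}
$A_I$ is Borel in $\nn$ if $I$ has order type less than $\lambda$. If $\lambda$
is singular, the same holds for order type $\lambda$.
\end{lemma}
\proof
Use induction on the order type. If $I=\{\xi\}$, then the enumeration of $A_I$
is in $\nn$, so $A_I$ is countable there. A longer interval of the kind allowed
has successor order type or order type of cofinality $\om$. So in $V$ it is the
disjoint union of countably many intervals $I_k$ of smaller order type. The
sequence of the sets $A_{I_k}$ has a support, so it is in $\nn$.
\qed

In $\nn$ let $\mm_0$ be the family of nowhere dense sets, and let $\mm_\al$ be
the family of countable unions of sets from $\mm_{<\al}$. By induction each
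$\mm_\al$ is closed under subsets and finite unions. Below, $\om_1^\al$ denotes
ordinal exponentiation, and $[s]$ is the basic clopen set given by
$s\in2^{<\om}$.

\begin{lemma}\label{rank}
If $I$ has order type at least $\om_1^{\al+1}$, then for every $s$ it is forced
that $A_I\cap[s]\notin\mm_\al$.
\end{lemma}
\proof
Use induction on $\al$. For $\al=0$ note that $A_I$ is dense. Let $\al>0$, and
suppose $p$ forces that $A_I\cap[s]=\bigcup_k\dot X_k$ with each
$\dot X_k\in\mm_{<\al}$. Let $(\ii,E)$ be a support of the sequence with
$\dom(p)\su E\times\om$. Refine $\ii$ so that $I$ is a union of pieces and each
point of $E$ forms a piece by itself.

A countable sum of ordinals below $\om_1^\al$ is less than $\om_1^{\al+1}$. So
some piece $J\su I$ has order type at least $\om_1^\al$. It is disjoint from
$E$. Pick $r\in J\times\om$. There are $p_1\leq p$, $k<\om$, and $\be<\al$ such
that $t=p_1(r)$ extends $s$ and
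$$p_1\forces\dot x_r\in\dot X_k\mbox{ and }\dot X_k\in\mm_\be.$$
We may also arrange that $t$ is incompatible with all other values of $p_1$.

We claim that $p_1\forces A_J\cap[t]\su\dot X_k$. If not, there are
$p_2\leq p_1$ and $r'\in J\times\om$ with $p_2(r')\supseteq t$ and
$p_2\forces\dot x_{r'}\notin\dot X_k$. Then $r'\neq r$, so $r'\notin\dom(p_1)$
by the choice of $t$. The transposition of $r$ and $r'$ is in $H_{\ii,E}$. It
sends $p_2$ to an extension of $p_1$ which forces $\dot x_r\notin\dot X_k$, and
this is absurd.

So $p_1\forces A_J\cap[t]\in\mm_\be$. Since $J$ has order type at least
$\om_1^{\be+1}$, this contradicts the induction hypothesis.
\qed

Now work in $\nn$. As $\lambda$ is a cardinal above $\om_1$, we have
$\om_1^{\al+1}<\lambda$ for all $\al<\lambda$. So by Lemma \ref{rank} no
nonempty open set is in $\mm_{<\lambda}$. For $X\su2^\om$ put
$$O(X)=\bigcup\{[s]\st[s]\sm X\in\mm_{<\lambda}\}.$$
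If $O$ is open and $X\Delta O\in\mm_\al$ with $\al<\lambda$, then $O(X)$ lies
between $O$ and its closure, and so $X\Delta O(X)\in\mm_\al$. Since $O(X)$ is
canonical, the usual induction goes through without choice. It shows that for
$\al<\lambda$ each set in $\bsi(\al)\cup\bpi(\al)$ differs from an open set by a
set in $\mm_\al$.

Let $\al<\lambda$ and let $I\su\lambda$ be an interval of order type at least
$\om_1^{\al+1}$. Suppose $A_I\Delta O\in\mm_\al$ with $O$ open. Lemma \ref{rank}
for $I$ shows that $O$ is nonempty. But for $J=[\lambda,\Lambda)$ we have
$A_J\cap O\su O\sm A_I$, which contradicts Lemma \ref{rank} for $J$. Hence
$A_I\notin\bsi(\al)$.

By Lemma \ref{isborel} the length of the Borel hierarchy is therefore at least
$\lambda$. If $\lambda$ is regular, it is exactly $\lambda$. If $\lambda$ is
singular, then $A_{[0,\lambda)}$ is a Borel set outside $\bsi(<\lambda)$, so the
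length is greater than $\lambda$. This proves Theorem \ref{borel}.
\qed

\heading{Countable unions and a singular $\om_2$}

We prove Theorem \ref{upper}. By Solovay \cite{solovay}, if ${\rm ZF}+\adr$ is
consistent, then so is ZF $+$ AD $+$ ``$\Theta$ is singular''. Let $V$ be a
model of the latter theory. In $V$ the cone filter on the Turing degrees is a
countably complete ultrafilter, and ``almost all'' refers to it. We use Prikry
forcing on the degrees. This forcing is familiar from Woodin's work on models of
determinacy \cite{kw}. For Prikry forcing without choice see also \cite{apter}.

A condition is a tree $T$ of finite sequences of degrees with a stem $s$, such
that for each $t\in T$ extending $s$ we have $t^\frown d\in T$ for almost all
$d$. Conditions are ordered by inclusion. The intersection of countably many
conditions with the same stem is a condition.

\begin{lemma}\label{prikry}
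This forcing adds no reals and does not change $\Theta$.
\end{lemma}
\proof
For a sentence $\varphi$ of the forcing language, let $P_\varphi$ be the set of
stems of conditions which force $\varphi$. If $s\in P_\varphi$, then
$s^\frown d\in P_\varphi$ for almost all $d$. Conversely, suppose that
$s^\frown d\in P_\varphi$ for almost all $d$. Let $T(s,\varphi)$ be the tree
with stem $s$ whose nodes $t\supseteq s$ are those with $t\res k\in P_\varphi$
whenever $|s|<k\leq|t|$. It is a condition. Each extension of it with a longer
stem is compatible with a condition forcing $\varphi$. So $T(s,\varphi)$ forces
$\varphi$, and $s\in P_\varphi$.

It follows that if $s\notin P_\varphi\cup P_{\neg\varphi}$, then the same is
true of $s^\frown d$ for almost all $d$. Such nodes would form a condition with
no extension deciding $\varphi$. Hence for every $s$ one of the two canonical
trees $T(s,\varphi)$ and $T(s,\neg\varphi)$ is a condition which decides
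$\varphi$. Given a name $\dot y$ for a real and a condition with stem $s$,
intersect the condition with the canonical trees for the sentences
``$\dot y(k)=1$''. The result decides $\dot y$ completely. So no reals are
added.

Let $\dot f$ name a map from $2^\om$ to the ordinals. For a stem $s$ and a real
$y$, at most one ordinal is forced to be $\dot f(y)$ by a condition with stem
$s$. The set of pairs $(s,y)$ is an image of $2^\om$ in $V$. So $f$ is not onto
$\Theta^V$.
\qed

The generic filter gives a sequence of degrees $\la d_k:k<\om\ra$, and by
density each real of $V$ is recursive in some $d_k$. By Lemma \ref{prikry}, in
$V[G]$
$$2^\om=\bigcup_{k<\om}\{y\st y\leq_T d_k\}$$
is a countable union of countable sets. As noted after Corollary \ref{cor}, this
implies that $\om_1$ is singular and $\Theta=\om_2$ in $V[G]$. So
$\om_2^{V[G]}=\Theta^V$, which is singular. Thus $V[G]$ satisfies hypotheses (2)
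and (3) of Corollary \ref{cor}.

Finally apply Theorem \ref{borel} over $V[G]$ with $\lambda=\om_2$. In the
resulting model $\Theta=\om_2$ and the Borel hierarchy is longer than $\om_2$,
so hypothesis (1) holds. This proves Theorem \ref{upper}.
\qed

{\bf Remark.} By Theorem \ref{borel}, a Borel hierarchy longer than $\Theta$ is
equiconsistent with the hypothesis of Theorem \ref{main}, and one longer than
$\om_2$ is equiconsistent with the singularity of both $\om_1$ and $\om_2$.

\bigskip
Trang and Wilson \cite{tw} showed that $\adr$ is equiconsistent with the theory
ZF $+$ ${\rm DC}_{\pow(\om_1)}$ $+$ ``$\om_1$ is ${\mathbb R}$-strongly compact
and $\Theta$ is singular''. Their hypothesis supplies a measure, and ours does
not.

\begin{question}
Is ZF $+$ ``$2^\om$ is a countable union of countable sets and $\om_2$ is
singular'' equiconsistent with ${\rm ZF}+\adr$?
\end{question}

\begin{question}
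Does PD follow in ZF from the singularity of $\om_1$ and $\om_2$?
\end{question}

By Theorem \ref{main}, a counterexample would have a regular cardinal $\rho$
with $\om_2<\rho\leq\Theta$.

\begin{thebibliography}{99}

\bibitem{apter} Apter, Arthur W.; AD and patterns of singular cardinals below
$\Theta$. J. Symbolic Logic 61 (1996), 225--235.

\bibitem{bs} Busche, Daniel; Schindler, Ralf; The strength of choiceless
patterns of singular and weakly compact cardinals. Ann. Pure Appl. Logic 159
(2009), 198--248.

\bibitem{gitik} Gitik, Moti; All uncountable cardinals can be singular. Israel
J. Math. 35 (1980), 61--88.

\bibitem{gss} Gitik, Moti; Schindler, Ralf; Shelah, Saharon; Pcf theory and
Woodin cardinals. Logic Colloquium '02, Lecture Notes in Logic 27 (2006),
172--205. arXiv:math/0211433.

\bibitem{gs} Goldberg, Gabriel; Sargsyan, Grigor; Measures in Nairian models, I.
arXiv:2610.19088.

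\bibitem{jech} Jech, Thomas J.; {\bf The axiom of choice.} North-Holland, 1973.

\bibitem{js} Jensen, Ronald; Steel, John; $K$ without the measurable. J.
Symbolic Logic 78 (2013), 708--734.

\bibitem{kw} Koellner, Peter; Woodin, W. Hugh; Large cardinals from determinacy.
{\bf Handbook of set theory}, Springer, 2010, 1951--2119.

\bibitem{miller} Miller, Arnold W.; Long Borel hierarchies. Math. Log. Q. 54
(2008), 307--322. arXiv:0704.3998.

\bibitem{ms} Mitchell, William J.; Schimmerling, Ernest; Weak covering without
countable closure. Math. Res. Lett. 2 (1995), 595--609.

\bibitem{msw} M\"uller, Sandra; Schindler, Ralf; Woodin, W. Hugh; Mice with
finitely many Woodin cardinals from optimal determinacy hypotheses. J. Math.
Log. 20 (2020). arXiv:1902.05890.

\bibitem{neeman} Neeman, Itay; Optimal proofs of determinacy. Bull. Symbolic
Logic 1 (1995), 327--339.

\bibitem{schindler} Schindler, Ralf; Successive weakly compact or singular
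cardinals. J. Symbolic Logic 64 (1999), 139--146.

\bibitem{cmi} Schindler, Ralf; Steel, John; {\bf The core model induction.} Book
manuscript.

\bibitem{solovay} Solovay, Robert M.; The independence of DC from AD. Cabal
Seminar 76--77, Lecture Notes in Math. 689, Springer, 1978, 171--183.

\bibitem{specker} Specker, Ernst; Zur Axiomatik der Mengenlehre (Fundierungs-
und Auswahlaxiom). Z. Math. Logik Grundlagen Math. 3 (1957), 173--210.

\bibitem{pwim} Steel, John R.; Projectively well-ordered inner models. Ann. Pure
Appl. Logic 74 (1995), 77--104.

\bibitem{pfa} Steel, John R.; PFA implies ${\rm AD}^{L({\mathbb R})}$. J.
Symbolic Logic 70 (2005), 1255--1296.

\bibitem{outline} Steel, John R.; An outline of inner model theory. {\bf
Handbook of set theory}, Springer, 2010, 1595--1684.

\bibitem{tw} Trang, Nam; Wilson, Trevor; Determinacy from strong compactness of
$\om_1$. Ann. Pure Appl. Logic 172 (2021). arXiv:1609.05411.

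\end{thebibliography}

\end{document}
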